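\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\NC}{N_{\mathbb C}}
\newcommand{\HH}{\mathcal H}
\def\dd{\mathrm{d}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title{On the index of minimal surfaces with vanishing Hopf differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Kusner and Wang that the equilateral torus is the only minimal torus in $S^n$ with vanishing Hopf differential and Morse index $n+3$. We also find a gap which grows with the dimension: apart from the Clifford and equilateral tori, every minimal torus in $S^n$ has index at least $(3n-1)/2$. Both results come from a comparison between the Jacobi and Laplace spectra, valid in every genus and codimension. For full surfaces of genus $g$ in $S^5$ with vanishing Hopf differential, we show that the index is at least $2g+6-2r$, where $r$ counts the branch points of the polar surface.
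\end{abstract}
\maketitle

\section{Introduction}

Urbano \cite{Ur} characterized the Clifford torus in $S^3$ by its Morse index, and Marques and Neves \cite{MN} used his theorem to prove the Willmore conjecture. Kusner and Wang \cite{KW} took up the corresponding question for tori in higher codimension. They proved that a minimal torus in $S^n$ has index at least $n+2$, and determined the equality case for $n=4$. When the quartic Hopf differential $\HH$ vanishes, they obtained the bound $n+3$. This value is attained \cite{KW,KW2} by the \emph{equilateral torus}
\[
\tfrac1{\sqrt3}\big(e^{i\theta_1},e^{i\theta_2},e^{-i(\theta_1+\theta_2)}\big)\in S^5\subset S^n ,
\]
and they conjectured \cite[Remark 3.6]{KW} that no other torus with $\HH\equiv0$ attains it.

Much has been learned since then in codimension two. Bernstein and Ketover \cite{BK} showed that an orientable minimal surface in $S^4$ other than a great sphere has index at least $6$. Carlotto, Li and Wang \cite{CLW} characterized the Veronese surface by index $5$. In arbitrary codimension, Ni and Wang \cite{NW} have proved the Willmore conjecture for tori by a direct method, which gives no information about the index. Our main result holds in every codimension.

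\begin{theorem}\label{main}
Let $f:T^2\to S^n$ be a minimal immersion of a torus.
\begin{enumerate}
\item If $\HH\equiv0$, then $\Ind(f)=n+3$ if and only if $f$ is congruent to the equilateral torus in a great $S^5$.
\item If $f$ is congruent to neither the Clifford torus nor the equilateral torus, then
\[
\Ind(f)\ge\max\Big\{n+3,\ \frac{3n-1}{2}\Big\}.
\]
\end{enumerate}
In particular, for $n\ge8$ these two tori are the only ones of index at most $n+3$.
\end{theorem}

Congruence is understood up to a diffeomorphism of the domain, so proper coverings of the two tori fall under (2).

The proof turns Laplace eigenfunctions into normal variations by solving a $\bar\partial$-equation. Counting with multiplicity, and including the Laplace eigenvalue $0$, we write
\begin{align*}
\ell_<,\ \ell_\le&:\ \text{the numbers of Laplace eigenvalues $<2$ and $\le2$},\\
\mu_<,\ \mu_\le&:\ \text{the numbers of Jacobi eigenvalues $<-2$ and $\le-2$}.
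\end{align*}
These thresholds are the eigenvalues of the coordinate functions and of Simons' normal fields \cite{Si}. Clearly $\Ind(f)\ge\mu_\le$.

\begin{theorem}\label{compare}
Let $f:M\to S^n$ be a minimal immersion, not totally geodesic, of a closed orientable surface of genus $g$. Then
\[
\mu_\le\ \ge\ \ell_\le-(n-3)(g-1),\qquad \mu_<\ \le\ \ell_<+4(g-1).
\]
\end{theorem}

For tori both correction terms vanish. A torus of least index is therefore immersed by first eigenfunctions, and such tori were classified by El Soufi and Ilias \cite{EI}.

Kusner and Wang also suggested that the equilateral torus might be unique among orientable surfaces of all positive genera. Here we obtain only a partial result, in $S^5$ (Theorem \ref{five}). We do not decide that stronger statement, nor their conjecture that the bound $n+2$ holds in every genus.

Our method has several antecedents. Writing the second variation in terms of $\bar\partial$ and applying Riemann--Roch goes back to Ejiri \cite{Ej} and Micallef \cite{Mi}. Harmonic one-forms were used as test objects by Ros \cite{Ro} and Savo \cite{Sa}. Our main identity is a relative of the energy--area comparison of Ejiri and Micallef \cite{EM}, and the proof of the upper bound in Theorem \ref{compare} follows their scheme. Karpukhin \cite{Ka} compared the index with the number of small Laplace eigenvalues in a different way. First-order systems coupling a one-form to a normal variation appear in \cite{Ca} for $S^3$ and in \cite{CLW} for $S^4$.

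\subsection{Plan of the paper}
Section 2 contains the main identity and the proof of Theorem \ref{compare}. Section 3 treats tori, and Section 4 treats surfaces of higher genus in $S^5$.

\section{Minimal surfaces in $S^n$}

Throughout, $M$ is a closed connected Riemann surface of genus $g$, with canonical bundle $\mathbb K$. The map $f:M\to S^n\subset\mathbb R^{n+1}$ is a conformal minimal immersion which is not totally geodesic. We write $N$ for its normal bundle, $\NC$ for the complexification, and $\nabla$ for the normal connection. The product $\<\cdot,\cdot\>$ is extended complex bilinearly, and $|V|^2=\<V,\bar V\>$.

\subsection{Structure equations}
We follow the conventions of \cite{KW}. In a complex coordinate $z=x+iy$ the metric is $e^{2\rho}|\dd z|^2$, and for a normal field $\psi$,
\begin{equation}\label{str}
f_{z\bar z}=-\tfrac12e^{2\rho}f,\quad f_{zz}=2\rho_zf_z+\Omega,\quad
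\psi_z=\nabla_z\psi-2e^{-2\rho}\<\psi,\Omega\>f_{\bar z}.
\end{equation}
Here $\Omega\,\dd z^2$ is the normal-valued Calabi differential, and $\HH=\<\Omega,\Omega\>\dd z^4$. The equations of Gauss, Codazzi and Ricci are
\begin{gather}
K=-4e^{-2\rho}\rho_{z\bar z}=1-4e^{-4\rho}|\Omega|^2,\qquad \nabla_{\bar z}\Omega=0,\label{GC}\\
\nabla_{\bar z}\nabla_z\psi-\nabla_z\nabla_{\bar z}\psi
=2e^{-2\rho}\big(\<\psi,\Omega\>\bar\Omega-\<\psi,\bar\Omega\>\Omega\big).\label{Ric}
\end{gather}
The operator $\nabla_{\bar z}$ makes $\NC$ a holomorphic bundle of rank $n-2$. It has degree zero because it is self-dual. The Calabi differential is holomorphic and not identically zero, so it has finitely many zeros.

An integral with no measure displayed is taken over $M$ against $\dd x\,\dd y$. In each case the resulting two-form is independent of the coordinate.

\subsection{The second variation}
The Jacobi operator is $\mathcal L=\Delta^\perp+2+\tilde{\mathcal A}$, where \cite{Si}
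\[
\tilde{\mathcal A}(V)=4e^{-4\rho}\big(\<V,\Omega\>\bar\Omega+\<V,\bar\Omega\>\Omega\big).
\]
We call $\alpha$ a Jacobi eigenvalue if $\mathcal LV=-\alpha V$ for some $V\neq0$. The index $\Ind(f)$ counts the negative ones. On $\Gamma(\NC)$ consider the shifted Hermitian form
\[
Q_0(V)=-\int_M\<(\mathcal L-2)V,\bar V\>\,\dd A .
\]
By the spectral theorem, a complex subspace on which $Q_0\le0$ has complex dimension at most $\mu_\le$. The same holds for real subspaces of $\Gamma(N)$ and their real dimension.

\begin{lemma}
For every $V\in\Gamma(\NC)$,
\begin{equation}\label{Q0}
Q_0(V)=4\int|\nabla_{\bar z}V|^2-8\int e^{-2\rho}|\<V,\Omega\>|^2 .
\end{equation}
\end{lemma}

\begin{proof}
From the definition,
\[
Q_0(V)=2\int\big(|\nabla_zV|^2+|\nabla_{\bar z}V|^2\big)-4\int e^{-2\rho}\big(|\<V,\Omega\>|^2+|\<V,\bar\Omega\>|^2\big).
\]
Integration by parts and \eqref{Ric} give
\[
\int\big(|\nabla_zV|^2-|\nabla_{\bar z}V|^2\big)=-2\int e^{-2\rho}\big(|\<V,\Omega\>|^2-|\<V,\bar\Omega\>|^2\big).
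\]
Eliminating $\int|\nabla_zV|^2$ yields \eqref{Q0}.
\end{proof}

\subsection{An identity relating the Jacobi and Laplace operators}
For a $(1,0)$-form $\beta=b\,\dd z$, put $Db=b_z-2\rho_zb$. Then $(Db)\dd z^2$ is a global section of $\mathbb K^2$. Define
\[
P(\beta)=8\int e^{-2\rho}|b_{\bar z}|^2-4\int|b|^2 .
\]
By Hodge theory, $\beta=\partial u+\eta$ with $\eta=h\,\dd z$ holomorphic. The two summands are $L^2$-orthogonal. Expand $u=\sum_{\lambda>0}u_\lambda$, where $\Delta u_\lambda=-\lambda u_\lambda$. Since $b_{\bar z}=\frac14e^{2\rho}\Delta u$, we have
\begin{equation}\label{Pspec}
P(\beta)=\frac12\sum_{\lambda>0}\lambda(\lambda-2)\int_M|u_\lambda|^2\dd A-4\int|h|^2 .
\end{equation}
Thus $P$ has index $g+\ell_<-1$. Moreover $P\le0$ on the space $\mathcal B$ spanned by the holomorphic forms and the forms $\partial u_\lambda$ with $0<\lambda\le2$, and
\[
\dim_{\mathbb C}\mathcal B=g+\ell_\le-1 .
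\]

\begin{proposition}\label{identity}
For every $V\in\Gamma(\NC)$ and every smooth $(1,0)$-form $\beta=b\,\dd z$,
\begin{equation}\label{key}
Q_0(V)=P(\beta)+4\int\big|\nabla_{\bar z}V+2e^{-2\rho}b\,\bar\Omega\big|^2-8\int e^{-2\rho}\big|\<V,\Omega\>-Db\big|^2 .
\end{equation}
\end{proposition}

\begin{proof}
The form $e^{-2\rho}\bar b\,\<V,\Omega\>\dd z$ is globally defined, and $(e^{-2\rho}\bar b)_{\bar z}=e^{-2\rho}\overline{Db}$. Stokes' theorem and the Codazzi equation give
\[
\int e^{-2\rho}\bar b\,\<\nabla_{\bar z}V,\Omega\>+\int e^{-2\rho}\<V,\Omega\>\overline{Db}=0 .
\]
The cross terms of the two squares in \eqref{key} add up to $16$ times the real part of this expression, so they cancel. In view of \eqref{Q0}, it remains to prove that
\begin{equation}\label{Palt}
P(\beta)=8\int e^{-2\rho}|Db|^2-16\int e^{-4\rho}|\Omega|^2|b|^2 .
\end{equation}
Integrating by parts twice, we find
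\begin{align*}
\int e^{-2\rho}|Db|^2&=-\int e^{-2\rho}\bar b\,(Db)_{\bar z}\\
&=-\int\bar b\,(e^{-2\rho}b_{\bar z})_z+2\int e^{-2\rho}\rho_{z\bar z}|b|^2
=\int e^{-2\rho}|b_{\bar z}|^2-\frac12\int K|b|^2 .
\end{align*}
Since $16e^{-4\rho}|\Omega|^2=4(1-K)$ by \eqref{GC}, equation \eqref{Palt} follows.
\end{proof}

\begin{remark}
For a constant vector $E$, both squares in \eqref{key} vanish on the pair $V=E^\perp$, $\beta=\partial\<E,f\>$. The identity thus extends the correspondence between coordinate functions and Simons' eigenfields.
\end{remark}

\subsection{Proof of Theorem \ref{compare}}
For the lower bound we make the first square in \eqref{key} vanish. Let $\mathcal S$ be the space of pairs $(\beta,V)\in\mathcal B\times\Gamma(\NC)$ satisfying
\begin{equation}\label{dbar}
\nabla_{\bar z}V=-2e^{-2\rho}b\,\bar\Omega .
\end{equation}
By Riemann--Roch, $\nabla_{\bar z}$ has index $(n-2)(1-g)$ on $\NC$. Equation \eqref{dbar} is solvable for all $\beta$ in a subspace of $\mathcal B$ of codimension at most $\dim\operatorname{coker}\nabla_{\bar z}$. Any element of $\ker\nabla_{\bar z}$ may then be added to $V$. Hence
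\[
\dim_{\mathbb C}\mathcal S\ge(g+\ell_\le-1)+(n-2)(1-g)=\ell_\le-(n-3)(g-1).
\]
The map $(\beta,V)\mapsto V$ is injective on $\mathcal S$, since $\Omega$ has finitely many zeros. Denote its image by $\mathcal V$. On $\mathcal V$, identity \eqref{key} gives $Q_0(V)\le P(\beta)\le0$. This proves the first inequality.

For the upper bound we make the second square vanish. Let $\mathcal E$ be the complexified sum of the Jacobi eigenspaces with $\alpha<-2$. Consider the pairs $(\beta,V)\in\Gamma(\mathbb K)\times\mathcal E$ with $Db=\<V,\Omega\>$. Under $b\,\dd z\mapsto e^{-2\rho}\bar b\,\partial_z$, the operator $D$ is conjugate to $\bar\partial$ on $(1,0)$-vector fields, so it has index $3-3g$. These pairs therefore form a space of dimension at least $\mu_<+3-3g$. On this space,
\[
P(\beta)=Q_0(V)-4\int\big|\nabla_{\bar z}V+2e^{-2\rho}b\,\bar\Omega\big|^2 .
\]
The right side is negative if $V\ne0$, and also if $V=0$ and $\beta\neq0$. So $(\beta,V)\mapsto\beta$ is injective and $P$ is negative definite on its image. It follows that $\mu_<+3-3g\le g+\ell_<-1$. \qed

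\section{Minimal tori in $S^n$}

Now let $M=\mathbb C/\Lambda$ with its flat coordinate $z$. Then $\Omega$ is a global section of $\NC$, and $\rho$ and $b$ are global functions. By Gauss--Bonnet, no torus is totally geodesic in $S^n$.

\subsection{The spectral estimate}

\begin{proposition}\label{tori}
Every minimal torus in $S^n$ satisfies $\mu_\le\ge\ell_\le$. If $\HH\equiv0$, then $\mu_\le\ge\ell_\le+1$.
\end{proposition}

\begin{proof}
The space $\mathcal V$ constructed above has dimension at least $\ell_\le$, and $Q_0\le0$ on it. This gives the first statement.

Suppose $\<\Omega,\Omega\>\equiv0$. Polarizing \eqref{Q0} and using $\nabla_{\bar z}\Omega=0$, we see that $\Omega$ lies in the kernel of $Q_0$, as was observed in \cite{KW}. So does $\bar\Omega$, because $\mathcal L$ is real. Hence $Q_0\le0$ on $\mathcal V+\mathbb C\bar\Omega$, and it suffices to show that $\bar\Omega\notin\mathcal V$.

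If $\bar\Omega\in\mathcal V$, the conjugate of \eqref{dbar} reads $\nabla_z\Omega=c\,\Omega$ for a smooth function $c$ on the torus. Taking $\psi=\Omega$ in \eqref{Ric} gives
\[
c_{\bar z}\,\Omega=-2e^{-2\rho}|\Omega|^2\,\Omega .
\]
Thus $c_{\bar z}=-2e^{-2\rho}|\Omega|^2$ away from finitely many points, and hence everywhere. The left side has integral zero and the right side has negative integral, a contradiction.
\end{proof}

The first bound is attained by every finite covering of the Clifford torus in $S^3$, since there $\mathcal L-2=\Delta+2$.

\subsection{Tori immersed by first eigenfunctions}
We use the following theorem of El Soufi and Ilias \cite{EI}. \emph{A Riemannian $2$-torus which admits a minimal isometric immersion into a sphere by first eigenfunctions is flat, and its lattice is square or equilateral.}

\begin{lemma}\label{first}
A minimal torus with $\ell_<=1$ is congruent to the Clifford torus or to the equilateral torus.
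\end{lemma}

\begin{proof}
The hypothesis says that $\lambda_1=2$. By the theorem just quoted, in isometric flat coordinates $X$ we have
\[
f=\sum_{\xi\in\Xi}a_\xi e^{i\xi\cdot X},\qquad a_{-\xi}=\bar a_\xi\in\mathbb C^{n+1},
\]
where $\Xi$ is the vertex set of a square or a regular hexagon on the circle $|\xi|^2=2$. An unordered pair of points on this circle is determined by its sum, unless the sum is zero. Hence $|f|^2=1$ forces $\<a_\xi,a_\zeta\>=0$ whenever $\zeta\ne-\xi$.

The induced metric is then $\sum|a_\xi|^2\,\xi\otimes\xi$. The two, respectively three, distinct tensors $\xi\otimes\xi$ are linearly independent, so the metric determines each $|a_\xi|$. Thus $f$ is unique up to $O(n+1)$ in each case. The Clifford and equilateral tori realize the two cases.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $S^k\subset S^n$ be the smallest great sphere containing $f(T^2)$. Each of the $n-k$ constant normal directions contributes a copy of $\Delta+2$ to the Jacobi operator. Therefore, as in \cite{Ka,KW2},
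\[
\Ind(f)=\Ind_{S^k}(f)+(n-k)\,\ell_< .
\]
Let $m=\ell_\le-\ell_<$ be the multiplicity of the Laplace eigenvalue $2$. The coordinate functions show that $m\ge k+1$. Put $\delta=1$ if $\HH\equiv0$, and $\delta=0$ otherwise. Applying Proposition \ref{tori} in $S^k$, we obtain
\begin{equation}\label{count}
\begin{split}
\Ind(f)&\ge\ell_<+(k+1)+\delta+(n-k)\,\ell_<\\
&=n+2+\delta+(n-k+1)(\ell_<-1).
\end{split}
\end{equation}

(1) If $\HH\equiv0$ and $\Ind(f)=n+3$, then \eqref{count} forces $\ell_<=1$. The Clifford torus has $\HH\ne0$, so $f$ is the equilateral torus by Lemma \ref{first}. Conversely, the equilateral torus has $\HH\equiv0$ and index $n+3$ in $S^n$ for all $n\ge5$, by \cite[Remark 3.6]{KW} and \cite{KW2}.

(2) Here $\ell_<\ge2$ by Lemma \ref{first}, so \eqref{count} gives $\Ind(f)\ge n+3$. For the other bound, number the Laplace eigenvalues as $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$. Nadirashvili \cite{Na} proved that, for every metric on the torus, $\lambda_j$ has multiplicity at most $2j+4$. In our case $\lambda_j=2$ for $j=\ell_<$. Hence $k+1\le m\le2\ell_<+4$, and the first line of \eqref{count} gives
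\[
\Ind(f)\ge\frac{k-3}2+(k+1)+2(n-k)\ge\frac{3n-1}{2}.
\]

Finally, $(3n-1)/2>n+3$ when $n\ge8$, while the Clifford and equilateral tori have indices $n+2$ and $n+3$. \qed

\section{Remarks on the higher genus case}

For $g\ge2$ and $n\ge4$, the lower bound in Theorem \ref{compare} weakens as the genus grows. When $n=5$ and $\HH\equiv0$, one can compare instead with the Laplacian of the polar surface.

\subsection{The polar surface}
Let $f:M\to S^5$ be full, with $\HH\equiv0$. The Calabi differential spans a holomorphic isotropic line subbundle $L\subset\NC$. Since $N$ is orientable, there is a global unit normal field $\nu$ with
\[
\NC=L\oplus\bar L\oplus\mathbb C\nu,
\]
and this splitting is orthogonal for the Hermitian metric. The map $\nu:M\to S^5$ is the \emph{polar} of $f$. It is classical in the theory of superconformal surfaces (see \cite{BPW}); we derive the properties we need.

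Since $\<\nu,\Omega\>=0$, we have $\nu_z=\nabla_z\nu$. For $\sigma\in\Gamma(L)$, holomorphicity of $L$ gives $\<\nu_{\bar z},\sigma\>=-\<\nu,\nabla_{\bar z}\sigma\>=0$. Therefore $\nu_{\bar z}\in L$ and $\nu_z\in\bar L$.

By isotropy, derivatives of sections of $L$ lie in $L\oplus\mathbb C\nu$, and likewise for $\bar L$. Equation \eqref{Ric} gives $\nabla_{\bar z}\nu_z=\nabla_z\nu_{\bar z}$, so this vector lies in $\mathbb C\nu$. As $\<\nu_z,\bar\Omega\>=0$, the vector $\nu_{z\bar z}$ has no component tangent to $f$. Hence
\begin{equation}\label{polar}
\nu_{z\bar z}=-|\nu_z|^2\nu,\qquad\<\nu_z,\nu_z\>=0 .
\end{equation}
The map $\nu$ is nonconstant because $f$ is full, so it is a branched minimal immersion. By \eqref{polar}, the homomorphism
\[
\gamma:L\to\mathbb K,\qquad\gamma(\sigma)=\<\sigma,\nu_z\>\dd z,
\]
is holomorphic. Its zeros are the branch points of $\nu$. If $r$ is their number, counted with multiplicity, then
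\begin{equation}\label{deg}
\deg L=2g-2-r .
\end{equation}

The polar is also full. Indeed, suppose $\<E,\nu\>\equiv0$ for some $E\in\mathbb R^6$. Then $E\perp\nu_{\bar z}$, so $\<E,\Omega\>\equiv0$. By \eqref{str} and \eqref{GC},
\[
0=\<E,\Omega\>_{\bar z}=-2e^{-2\rho}|\Omega|^2\<E,f_z\> .
\]
Thus $\<E,f\>$ is constant. It vanishes because $\Delta f=-2f$, and so $E=0$.

\subsection{An index estimate in $S^5$}

\begin{theorem}\label{five}
Let $f:M\to S^5$ be a full minimal immersion of a closed orientable surface of genus $g$, with $\HH\equiv0$. If its polar has $r$ branch points, counted with multiplicity, then
\[
\Ind(f)\ge\mu_\le\ge 2g+6-2r .
\]
\end{theorem}

\begin{proof}
Write a real normal field as $V=\sigma+\bar\sigma+h\nu$, with $\sigma\in\Gamma(L)$ and $h$ real. We claim that
\begin{equation}\label{reduce}
Q_0(V)=8\int|\nabla_{\bar z}\sigma+h\nu_{\bar z}|^2+4q(h),\qquad
q(h):=\int\big(|h_{\bar z}|^2-|\nu_z|^2h^2\big).
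\end{equation}
We have $\<V,\Omega\>=\<\bar\sigma,\Omega\>$, and the orthogonal decomposition
\[
\nabla_{\bar z}V=(\nabla_{\bar z}\sigma+h\nu_{\bar z})+(\nabla_{\bar z}\bar\sigma)^{\bar L}+\big(h_{\bar z}-\<\bar\sigma,\nu_{\bar z}\>\big)\nu .
\]
Insert these in \eqref{Q0}. The terms involving only $\bar\sigma$ add up to $Q_0(\bar\sigma)$. Since $\mathcal L$ is real, this equals $Q_0(\sigma)=4\int|\nabla_{\bar z}\sigma|^2$. Therefore
\[
Q_0(V)=4\int\Big(|\nabla_{\bar z}\sigma+h\nu_{\bar z}|^2+|\nabla_{\bar z}\sigma|^2+|h_{\bar z}|^2-2\operatorname{Re}\big(h_{\bar z}\<\sigma,\nu_z\>\big)\Big).
\]
Because $\gamma$ is holomorphic, $-\int h_{\bar z}\<\sigma,\nu_z\>=\int h\<\nabla_{\bar z}\sigma,\nu_z\>$. Completing the square gives \eqref{reduce}.

The six components of $\nu$ are linearly independent, and by \eqref{polar} they lie in the kernel of $q$. Also $q(1)<0$. So these functions together with the constants span a $7$-dimensional real space on which $q\le0$. For $h$ in this space, consider the equation
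\begin{equation}\label{solve}
\nabla_{\bar z}\sigma=-h\nu_{\bar z}.
\end{equation}
Put $d_0=\dim_{\mathbb C}H^0(L)$ and $d_1=\dim_{\mathbb C}H^0(\mathbb K\otimes L^{-1})$. By Serre duality, \eqref{solve} is solvable exactly when its right side pairs to zero with $H^0(\mathbb K\otimes L^{-1})$. The element $\gamma$ imposes only the single real condition $\int h|\nu_z|^2=0$. Hence there are at most $2d_1-1$ real conditions on $h$.

By Riemann--Roch and \eqref{deg}, $d_0-d_1=g-1-r$. The solutions $(h,\sigma)$ therefore form a real space of dimension at least
\[
7-(2d_1-1)+2d_0=2g+6-2r .
\]
By \eqref{reduce}, $Q_0\le0$ on the corresponding normal fields.
\end{proof}

\begin{remark}
For a minimal Legendrian surface in $S^5\subset\mathbb C^3$ one has $\nu=\pm if$ and $r=0$. In that case the $2g$ additional variations are the familiar ones coming from harmonic one-forms. The equilateral torus attains equality in Theorem \ref{five}. If $r\le g-2$, the theorem gives $\Ind(f)\ge10$, which confirms the higher genus suggestion of \cite[Remark 3.6]{KW} for these surfaces. For $r\ge g$ it gives nothing beyond the bound of Simons.
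\end{remark}

\end{document}
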